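\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\DCoh}{\on{DCoh}}
\newcommand{\QC}{\on{QC}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\supp}{\on{singsupp}}
\newcommand{\Loc}{{\mathcal Loc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
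\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Betti spectral gluing without support conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nadler proved a Verlinde formula for coherent sheaves with nilpotent singular support on complex character stacks of surfaces. We show that in characteristic $p$ the support condition can be removed. After a Frobenius twist of the affine Hecke category, its Hochschild homology computes the category of \emph{all} coherent sheaves on the glued character stack, for every surface and every ramification condition. This holds exactly when $p$ is not a torsion prime of the dual group. In characteristic zero, for closed oriented surfaces, a convolution category with this property exists precisely when the cut is separating. The same method extends the formula of Ben-Zvi and Nadler to the integers and to all fields, for every split reductive group.
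\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the Verlinde formula for coherent sheaves on character stacks depends on a singular support condition, and on the coefficients. We begin with the results and turn to their context afterwards.

Let $G$ be a split connected reductive group over a ring $k$, with Borel subgroup $B=TN$ and complex dual group $G^\vee$. Write $\bG=G/G$ and $\bB=B/B$ for the adjoint quotients. For a compact surface $S$, orientable or not, let $\Loc_G(S)$ be the derived stack of $G$-local systems. Its parabolic version and the affine Hecke category are
$$
\Loc_G(S,\partial S)=\Loc_G(S)\times_{\bG^{\pi_0(\partial S)}}\bB^{\pi_0(\partial S)},
\qquad \cH_G=\DCoh(\bB\times_\bG\bB).
$$
Suppose that identifying two boundary circles of $S$ produces a connected surface $\wt S$, and let $\gamma\subset\wt S$ be the resulting curve. Write $\Tr(\cH,\cM)=\cM\otimes_{\cH\otimes\cH^{op}}\cH$ for the Hochschild homology of a bimodule. For $k=\CC$, Ben-Zvi and Nadler \cite[Theorem 1.1]{BN} proved
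\begin{equation}\label{eq:BN}
\Tr(\cH_G,\DCoh(\Loc_G(S,\partial S)))\simeq\DCoh_\cN(\Loc_G(\wt S,\partial\wt S)).
\end{equation}
Here $\cN$ is the nilpotent singular support condition of Arinkin and Gaitsgory \cite{AG}. It is vacuous for $S$, but for closed $\wt S$ it excludes even the skyscraper sheaf at the trivial local system.

Now let $k$ be an algebraically closed field of characteristic $p>0$. Let $F:T\to T$ be the $p$-th power map, and set
$$
\bB^F=\bB\times_{T,F}T,\qquad \cH^F_G=\DCoh(\bB^F\times_\bG\bB^F).
$$
Define $\Loc^F_G(S,\partial S)$ using $\bB^F$ in place of $\bB$. Thus each boundary circle carries an invariant flag together with $p$-th roots of the eigenvalues of the monodromy. For a closed surface nothing has changed. Our main result is a Verlinde formula with no support condition.

\begin{theorem}[Theorem~\ref{thm:full} below]\label{intro:full}
There is a canonical fully faithful functor
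$$
\Tr(\cH^F_G,\DCoh(\Loc^F_G(S,\partial S)))\longrightarrow\DCoh(\Loc^F_G(\wt S,\partial\wt S)).
$$
If $p$ is not a torsion prime of $G^\vee$, it is an equivalence for every $S$. If $p$ is a torsion prime, it fails to be an equivalence already for the cylinder.
\end{theorem}

No prime is excluded for $GL_n$, $PGL_n$ or $SO_{2n+1}$, and $p>5$ suffices for every adjoint group. We prove the formula for an arbitrary stack over $\bG\times\bG$, however singular. It therefore allows any ramification condition.

Our method also removes the restriction on coefficients from \eqref{eq:BN}. Over a general ring we define $\DCoh_\cN$ by a condition at one point of the surface, unrelated to any cut: it is generated by the sheaves obtained by filling in a parabolic puncture (Definition~\ref{def:nilp}).

\begin{theorem}[Theorem~\ref{thm:nilp} below]\label{intro:nilp}
The equivalence \eqref{eq:BN} holds for every $G$ over every regular Noetherian domain of finite Krull dimension, in particular over $\ZZ$ and over all fields. If $\partial\wt S\neq\emptyset$, its right hand side is all of $\DCoh(\Loc_G(\wt S,\partial\wt S))$.
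\end{theorem}

Over an algebraically closed field, our $\DCoh_\cN$ is the usual category of sheaves with nilpotent singular support in characteristic zero, for $GL_n$ in all characteristics, and for semisimple groups in very good characteristic (Proposition~\ref{prop:compare}). So Theorem~\ref{intro:nilp} contains the theorem of \cite{BN}.

One would like Theorem~\ref{intro:full} over $\CC$ as well. Any proper schematic map $X\to\bG$ from a smooth stack gives a convolution category $\DCoh(X\times_\bG X)$ and a gluing functor. We determine when one of these reaches all coherent sheaves.

\begin{theorem}[Section~\ref{s:zero} below]\label{intro:zero}
Let $k=\CC$, let $G\neq1$, and let $\wt S$ be closed and oriented.
\begin{enumerate}
\item If $\gamma$ separates, the gluing functor is an equivalence onto $\DCoh(\Loc_G(\wt S))$ for $X=\coprod_L (T\cap[L,L])N/B$, where $L$ runs over the standard Levi subgroups.
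\item If $\gamma$ does not separate, it is not an equivalence for any $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
The negative statements concern the convolution categories just described. We do not know whether another choice of $X$ repairs Theorem~\ref{intro:full} at torsion primes.
\end{remark}

\subsection{Context and earlier work}

In the language of topological field theory, $X\to\bG$ is an object of the $2$-category attached to the circle. A Verlinde formula says that this object generates. Its microlocal support is the conormal set of $X\to\bG$. In characteristic zero, generic smoothness keeps this set small. Frobenius has zero differential, and this allows the conormal set of $\bB^F$ to fill the cotangent bundle of $\bG$.

The case of the cylinder in \eqref{eq:BN} is due to Ben-Zvi, Nadler and Preygel \cite{BNP}. Twisted traces and further support conditions are treated in \cite{BCHN,CD}. There the singular support condition can disappear when the monodromy is confined to a formal neighborhood of the unipotent cone. The automorphic gluing functor was constructed by Nadler and Yun \cite{NY}. Zhu \cite{Zhu} develops traces of convolution categories with general coefficients, including full faithfulness results of the kind in Theorem~\ref{thm:abstract}(1). He also formulates the modular categorical local Langlands conjecture in terms of all coherent sheaves, which is one reason to want Theorem~\ref{intro:full}. For traces of $\on{Rep}(G)$ in characteristic $p$, see \cite{ADR}.

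The difficulty is essential surjectivity. The proofs in \cite{BN,BNP} detect generation by singular support. On stacks in characteristic $p$ this is not possible: the regular representation does not generate $\DCoh(\pt/(\ZZ/p))$. We instead decompose the pair of pants along Bruhat cells and reduce to questions about affine schemes. For this we borrow the reduction method of Deligne and Lusztig \cite{DL} and the good elements of Geck and Michel \cite{GM}. Our use of the latter is modeled on the affineness of Deligne--Lusztig varieties \cite{BR} and on the cross-sections of He and Lusztig \cite{HL}. The passage to closed surfaces uses the torsion index, in the form studied by Demazure \cite{De}.

\subsection{Summary of sections}

Sect.~\ref{s:rec} fixes conventions and states the results we quote. In Sect.~\ref{s:bimod} we reduce gluing to a relation between stacks, called domination, and give criteria for it. We establish this relation for the pair of pants in Sect.~\ref{s:cells}, and for the disk in Sect.~\ref{s:disk}. The three theorems are deduced in Sect.~\ref{s:main}.

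\section{Recollections}\label{s:rec}

Unless stated otherwise, $k$ is a regular Noetherian domain of finite Krull dimension. Our stacks are finite disjoint unions of quotients of separated derived schemes, almost of finite type over $k$, by smooth affine groups. Fiber products and functors are derived. A smooth stack is one that is smooth over $k$. Small categories are stable, $k$-linear and idempotent complete.

\subsection{Bounded complexes}

Let $\QC^b(A)$ be the category of quasi-coherent complexes with bounded cohomology on a stack $A$. For $\cS\subset\QC^b(A)$, let $\langle\cS\rangle$ be the smallest thick subcategory containing $\cS$ and closed under uniformly bounded filtered colimits. Call a functor \emph{bounded} if it preserves colimits and has finite cohomological amplitude. A bounded functor $\Phi$ takes $\langle\cS\rangle$ into $\langle\Phi(\cS)\rangle$. Examples are pullback along a map of finite Tor-dimension and pushforward along a schematic map.

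Every quasi-coherent sheaf is the union of its coherent subsheaves, so $\langle\DCoh(A)\rangle=\QC^b(A)$. Coherent complexes are almost perfect, so the restricted Yoneda functor
$$y:\QC^b(A)\to\Ind\DCoh(A)$$
preserves uniformly bounded filtered colimits. This has two consequences.
\begin{itemize}
\item A bounded functor which preserves coherence commutes with $y$.
\item If $\cS\subset\DCoh(A)$, then $\langle\cS\rangle\cap\DCoh(A)$ is the thick subcategory generated by $\cS$.
\end{itemize}

External product $\DCoh(A)\otimes\DCoh(A')\to\DCoh(A\times A')$ is fully faithful. This follows for affine schemes from resolutions by finite free modules, and in general by smooth descent. We call $A$ \emph{K\"unneth} if this functor is an equivalence for all $A'$. Equivalently, the external products generate $\QC^b(A\times A')$ in the sense above.

\subsection{Kernels}

Let $Y$ be a smooth stack. By a \emph{$Y$-stack} we mean a smooth stack $V$ with a schematic map to $Y$. For arbitrary stacks $Z_1,Z_2$ over $Y$, we have \emph{composition through $V$},
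$$
\QC^b(Z_1\times_YV)\times\QC^b(V\times_YZ_2)\to\QC^b(Z_1\times_YZ_2),
$$
given by $K\circ K'=\pr_{13*}(\pr_{12}^*K\otimes\pr_{23}^*K')$. It is bounded in each variable, since the diagonal of $V$ has finite Tor-dimension. It preserves coherence if $V\to Y$ is proper. It is associative with unit $1_V=\Delta_*\cO_V$, the higher compatibilities being inherited from $\QC$ (see \cite{BNP} and \cite[\S\S8--9]{Zhu}).

Given schematic maps $a:A\to Z_1\times_YV$ and $a':A'\to V\times_YZ_2$, base change gives
\begin{equation}\label{eq:comp}
a_*\cF\circ a'_*\cF'\simeq(A\times_VA'\to Z_1\times_YZ_2)_*(\pr_1^*\cF\otimes\pr_2^*\cF').
\end{equation}

\subsection{Singular support on affine schemes}

Let $k$ be an algebraically closed field. Let $A$ be the derived zero locus of functions $f_1,\dots,f_n$ on a smooth affine scheme $Q$. Each $\cF\in\DCoh(A)$ has a closed conical singular support $\supp\cF\subset Q\times\bA^n$. A $k$-point $(z,\xi)$ belongs to it exactly when the pushforward of $\cF$ to the derived hypersurface $\sum\xi_if_i=0$ is not perfect at $z$ \cite{AB,Po}. The following result of Liu and Pollitz extends a theorem of Stevenson \cite{Sv}, and holds in every characteristic.

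\begin{theorem}[{\cite[Theorem 1]{LP}}]\label{thm:LP}
An object $\cF\in\DCoh(A)$ lies in the thick subcategory generated by $\cF'\in\DCoh(A)$ if and only if $\supp\cF\subset\supp\cF'$.
\end{theorem}

\subsection{Weyl groups and torsion primes}

Let $W$ be the Weyl group, $\cB$ the flag variety, and $d=\dim N$. For $u\in W$, let $J(u)$ be the set of simple reflections occurring in a reduced word for $u$. Call $u$ \emph{good} if some power of its lift to the braid monoid is left divisible by the lift of the longest element of $W_{J(u)}$.

\begin{theorem}[Geck--Pfeiffer, Geck--Michel]\label{thm:GP}
Every $w\in W$ can be taken to a good element by a sequence of conjugations by simple reflections, none of which increases the length.
\end{theorem}

Indeed, such a sequence leads to an element of minimal length in its class. That element is elliptic in the parabolic subgroup generated by its support. The minimal elements of an elliptic class are connected by such sequences, and one of them is good. See \cite[3.2.9, 3.1.12, 3.2.7, 4.3.3]{GP}, and \cite{HN} for case-free proofs.

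A prime $p$ is a \emph{torsion prime} of $G^\vee$ if $H^*(G^\vee,\ZZ)$ has $p$-torsion.

\begin{theorem}[\cite{Bo,De,St}]\label{thm:torsion}
Each of the following holds if and only if $p$ is not a torsion prime of $G^\vee$.
\begin{enumerate}
\item Every subgroup of $T^\vee[p]$ has connected centralizer in $G^\vee$.
\item For some $f\in\Sym^dX_*(T)$, the integer
$\partial f=\sum_{w\in W}w\big(f/\prod_{\alpha>0}\alpha^\vee\big)$
is prime to $p$.
\end{enumerate}
\end{theorem}

Condition (1) passes to products. It also passes to Levi subgroups, since the centralizer of a torus in a connected group is connected.

\section{Gluing geometric bimodules}\label{s:bimod}

Let $\pi:X\to Y$ be a proper $Y$-stack and $\cH=\DCoh(X\times_YX)$. For any stack $Z$ over $Y^2=Y\times Y$, consider
$$
Z_X=Z\times_{Y^2}X^2\ \xleftarrow{\ \delta\ }\ Z\times_{Y^2}X\ \xrightarrow{\ \pi\ }\ Z\times_{Y^2}Y=Z_\Delta,
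\qquad \tr=\pi_*\delta^*.
$$
Assume that $X\times_YX$ is K\"unneth. Then $\cA=\DCoh(X^2\times_{Y^2}X^2)$ is $\cH\otimes\cH^{op}$, and its module $\DCoh(X^2\times_{Y^2}Y)$ is the diagonal bimodule $\cH$. Composition through $X^2$ defines the \emph{gluing functor}
$$
\Phi_Z:\Tr(\cH,\DCoh(Z_X))=\DCoh(Z_X)\otimes_\cA\cH\longrightarrow\DCoh(Z_\Delta).
$$
It sends $m\otimes1_X$ to $\tr(m)$, and is the functor of \cite{BN}. By associativity, it commutes with $\Perf(Z)$ acting on the left. It also commutes with coherent kernels on $Y\times_{Y^2}Y$ with proper support over $Y$, acting on the right. These give the Wilson line and Verlinde loop operators of \cite{BN}.

\begin{definition}
Let $V,V'$ be $Y$-stacks. We say that $V'$ \emph{dominates} $V$ over $Y$, and write $V\prec V'$, if
$$
1_V\in\big\langle K\circ K'\ :\ K\in\QC^b(V\times_YV'),\ K'\in\QC^b(V'\times_YV)\big\rangle.
$$
\end{definition}

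Restricting to coherent $K,K'$ gives the same subcategory.

\begin{theorem}\label{thm:abstract}
Let $X$ be a proper $Y$-stack such that $X\times_YX$ is K\"unneth.
\begin{enumerate}
\item The functor $\Phi_Z$ is fully faithful. Its image is the thick subcategory generated by $\tr(\DCoh(Z_X))$.
\item If $V\prec X^2$ over $Y^2$, the image contains every coherent complex which is a composition through $V$.
\item The functor $\Phi_Z$ is an equivalence for all $Z$ if and only if it is one for $Z=Y$, if and only if $Y\prec X^2$ over $Y^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $\cM=\DCoh(Z_X)$. On quasi-coherent complexes, $\tr$ has the right adjoint $\tr^R=\delta_*\pi^!$. Since $\pi$ is proper and quasi-smooth, $\pi^!=\pi^*\otimes\omega_\pi$ is bounded and commutes with base change. For $Z=X^2$, the functor $\tr$ is the multiplication $\mu:\cA\to\cH$.

For $m\in\cM$ and $a\in\cA$ we have $m\circ\tr(a)=\tr(m\circ a)$. The associated exchange map
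\begin{equation}\label{eq:BC}
m\circ\tr^R(h)\longrightarrow\tr^R(m\circ h),\qquad h\in\cH,
\end{equation}
is an isomorphism. Indeed, $m\circ-$ consists of pullback along a base change of $Z_X\to X^2$, tensor product with $m$, and pushforward along a base change of $Z_X\to Z$. Each of these commutes with $\delta_*$ and $\pi^!$, by base change and the projection formula.

The right adjoint $\mu^R:\Ind\cH\to\Ind\cA$ is given on $\cH$ by $y\tr^R$. It is $\cA$-linear by \eqref{eq:BC} for $Z=X^2$. We may therefore tensor the adjunction with $\cM$. We find that $\iota:m\mapsto m\otimes1_X$ has, after ind-completion, the right adjoint $m\otimes h\mapsto y(m\circ\tr^Rh)$. Hence the map
$$
\Hom(\iota m',m\otimes h)\longrightarrow\Hom(\tr m',m\circ h)
$$
induced by $\Phi_Z$ is obtained by applying $\Hom(m',-)$ to \eqref{eq:BC}. So it is an isomorphism. The objects $\iota m'$ generate $\cM\otimes_\cA\cH$, which proves (1).

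(2) Write $K\circ K'=K\circ1_V\circ K'$. By domination, this lies in $\langle m\circ h:m\in\cM,\ h\in\cH\rangle$. If it is coherent, it lies in the thick subcategory generated by the objects $m\circ h=\Phi_Z(m\otimes h)$.

(3) If $\Phi_Y$ is an equivalence, its image contains $1_Y$, so $Y\prec X^2$. Conversely, if $Y\prec X^2$, apply (2) to $\cF=\cF\circ1_Y$ for any $\cF\in\DCoh(Z_\Delta)$.
\end{proof}

\subsection{Elementary moves}

Call a map \emph{elementary} if it is a composite of open immersions and projectivizations of vector bundles. Torsors under $\GG_m$ or under a line bundle are elementary, being open in $\mathbb P^1$-bundles of this kind.

\begin{lemma}\label{lem:moves}
Let $f:V'\to V$ be a map of $Y$-stacks.
\begin{enumerate}
\item Domination is transitive.
\item Domination is preserved by smooth base change $Y_1\to Y$, and by composition with a schematic map $Y\to Y_2$ of smooth stacks.
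\item We have $V\prec V'$ in each of the following cases: $f$ has a section; $f$ is a torsor under a split torus; $V'$ is the disjoint union of the members of a finite open cover, or of a finite stratification by smooth substacks; $V$ is an affine scheme and $f$ is proper and surjective.
\item We have $V'\prec V$ if $f$ is elementary, or if $f$ is smooth and $V'$ is a quasi-projective scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), insert the unit kernel into a composition. For (2), pullback of kernels to $Y_1$ and pushforward of kernels to $Y_2$ are bounded functors. They respect units and composition, by base change and \eqref{eq:comp}.

(3) By \eqref{eq:comp}, each $\Delta_*f_*\cF$ is a composition through $V'$. So it suffices that $\cO_V\in\langle f_*\QC^b(V')\rangle$. This is clear if there is a section. For a torus torsor, $\cO_V$ is a summand of $f_*\cO$. For an open cover use the \v Cech complex, and for a stratification use the local cohomology triangles. In the last case, $f_*\cO$ is a perfect complex with full support, so it generates $\Perf(V)$ by the Hopkins--Neeman theorem.

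(4) By \eqref{eq:comp}, it suffices that the structure sheaf of the diagonal of $V'\times_VV'$ be generated by objects $\pr_1^*\cF\otimes\pr_2^*\cF'$. For an open immersion this is trivial, and for a projective bundle it is Beilinson's resolution. In the last case, $V'\times_VV'$ is a regular scheme, affine over $V'\times V'$. Its coherent complexes are generated by the powers of the ample bundle $\pr_1^*\cL\otimes\pr_2^*\cL$, for $\cL$ ample on $V'$.
\end{proof}

\subsection{Conormal sets}

In this subsection, $k$ is an algebraically closed field and $Y=U/H$, with $U$ a smooth affine scheme. For a $Y$-stack $V$, put $V_U=V\times_YU$. The \emph{conormal set} $\Lambda(V)$ consists of the $k$-points $(u,\xi)$ of $T^*U$ such that $\xi$ pulls back to zero at some point of $V_U$ over $u$.

\begin{prop}\label{prop:conormal}
Let $X\to Y$ be projective. If $V\prec X$, then $\Lambda(V)\subset\Lambda(X)$. The converse holds if $V$ is an affine scheme whose map to $Y$ lifts to $U$.
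\end{prop}

\begin{proof}
Suppose $V\prec X$. By base change we may assume $Y=U$. Let $(u,\xi)\notin\Lambda(X)$, and choose a function $\phi$ with $d\phi_u=\xi$. As $\pi$ is proper, after shrinking $U$ around $u$ the map $\phi\pi:X\to\bA^1$ is smooth. By Lemma~\ref{lem:moves}, $V\prec X\prec\bA^1$ over $\bA^1$.

Compositions of coherent kernels through $\bA^1$ are perfect, so $1_V$ is perfect on $V\times_{\bA^1}V$. For a point $z\in V$ over $u$, the skyscraper $1_V\otimes\pr_1^*k_z$ at $(z,z)$ is then perfect too. So this hypersurface is regular at $(z,z)$, and $\xi$ does not pull back to zero at $z$. Thus $(u,\xi)\notin\Lambda(V)$.

For the converse, $V_U\to V$ has a section, so $V\prec V_U$. Also $X_U\prec X$ by Lemma~\ref{lem:moves}(4). We may therefore assume $Y=U$. After passing to an affine open cover, there is an \'etale map $(y_1,\dots,y_n):U\to\bA^n$. Then $V\times_UV$ is open and closed in the derived zero locus $V\times_{\bA^n}V\subset V\times V$, and Theorem~\ref{thm:LP} applies.

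By Noetherian induction, $\DCoh(V\times_UX)$ is generated by a single object $K$. Let $M=K\circ K^t$, where $K^t$ is the transposed kernel. Then $M$ generates all compositions of coherent kernels through $X$. It suffices to show that every $k$-point of $\supp1_V$ lies in the closed set $\supp M$.

Such a point has the form $(z,z,\xi)$, where $\phi=\sum\xi_iy_i$ is critical at $z\in V$. By hypothesis, $\phi$ is also critical at some $x\in X$ with the same image in $U$. By \eqref{eq:comp}, the composition of the skyscrapers at $(z,x)$ and $(x,z)$ is the pushforward of the structure sheaf of $x\times_Xx$. The map from $x\times_Xx$ to the hypersurface $V\times_{\bA^1}V$ defined by $\phi$ factors through $z\times_{\bA^1}z$.

The map $x\times_Xx\to z\times_{\bA^1}z$ is classified by the element $d(\phi\pi)_x=0$ of $\pi_1\cO(x\times_Xx)=T^*_xX$. Hence it factors through the point. The pushforward to the hypersurface is therefore a nonzero sum of shifted skyscrapers at a singular point, and is not perfect. So $(z,z,\xi)\in\supp M$.
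\end{proof}

\section{Bruhat cells and the pair of pants}\label{s:cells}

From now on $Y=\bG$, with atlas $U=G$. Quotients of subschemes of $G$ and $G\times G$ are taken for the conjugation action. Statements about $\bB^F$ assume that $k$ is algebraically closed of characteristic $p$. We first check that Theorem~\ref{thm:abstract} applies.

\begin{lemma}\label{lem:kunneth}
The stacks $\bB\times_\bG\bB$ and $\bB^F\times_\bG\bB^F$ are K\"unneth.
\end{lemma}

\begin{proof}
By d\'evissage, a stack is K\"unneth if it has a stratification whose reduced strata are. The property passes from $A$ to any $A'$ elementary over $A$, by extension of coherent sheaves and Beilinson's resolution.

Put $B_w=B\cap{}^wB$. A $B_w$-equivariant coherent sheaf on a stack with trivial action has a finite filtration by $T$-weights, and $B_w$ acts on the graded pieces through characters. So $\pt/B_w$ is K\"unneth. Now stratify by the relative position $w$ of the two flags. The reduced strata are $B_w/B_w$ and $(B_w\times_{T,F}T)/B_w$ respectively. Both are elementary over $\pt/B_w$, by filtering the unipotent radical by normal subgroups with root groups as quotients.
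\end{proof}

Identify $T^*G=G\times\fg^*$ by right translation. Since $dF=0$, we have
$$
\Lambda(\bB^F)=\{(g,v):\ gv=v,\text{ and }v|_{\fn'}=0\text{ for some Borel subgroup }B'\ni g\}.
$$
Regard $\ft^*\subset\fg^*$ as the annihilator of the root spaces. Let $G_v$ denote the reduced stabilizer of $v\in\ft^*$.

\begin{lemma}\label{lem:stab}
Let $k$ be algebraically closed of characteristic $p$.
\begin{enumerate}
\item For $v\in\ft^*$ and $g\in G_v$, we have $(g,v)\in\Lambda(\bB^F)$ if and only if $g\in G_v^\circ$.
\item All the groups $G_v$ are connected if and only if $p$ is not a torsion prime of $G^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g\in G_v^\circ$, it lies in a connected solvable subgroup of $G_v$. This subgroup has a fixed point on the nonempty projective variety $\{B':v|_{\fn'}=0\}$.

Conversely, let $g\in B'$ and $v|_{\fn'}=0$. Write $B'={}^{n\dot w}B$ with $n\in N\cap{}^wN^-$. The weights occurring in $n^{-1}v-v$ are roots of ${}^wN^-$, so this form is determined by its restriction to ${}^w\fn$. Both $n^{-1}v$ and $v$ vanish there. Hence $n\in G_v$, and $G_v\cap B'$ contains the maximal torus ${}^nT$. A closed subgroup of a Borel subgroup containing a maximal torus is connected, so $g\in G_v^\circ$.

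(2) The root subgroup of $\alpha$ fixes $v$ exactly when $\langle v,\alpha^\vee\rangle=0$. By conjugacy of maximal tori in $G_v$, we get
$$
\pi_0(G_v)=W_v/\langle s_\alpha:\langle v,\alpha^\vee\rangle=0\rangle .
$$
Write $\ft^*=T^\vee[p]\otimes_{\mathbb F_p}k$, and let $\Gamma\subset T^\vee[p]$ be the smallest subgroup with $v\in\Gamma\otimes k$. Every subgroup $\Gamma$ occurs. The group $W_v$ is the pointwise stabilizer of $\Gamma$, and $\langle v,\alpha^\vee\rangle=0$ exactly when $\alpha^\vee$ is trivial on $\Gamma$. So the same quotient computes $\pi_0(Z_{G^\vee}(\Gamma))$. Apply Theorem~\ref{thm:torsion}.
\end{proof}

\subsection{Bruhat cells}

For $w\in W$ with representative $\dot w$, let $C_w=(BwB)/N$. It has a smooth map $\tau_w:C_w\to T$ given by $n\dot wtn'\mapsto t$. For a smooth affine scheme $D$ with a map to $T$, let $C_w^D=C_w\times_TD$. This is a $\bG$-stack. We treat two situations at once.
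\begin{itemize}
\item[(I)] The map $D\to T$ is smooth, and $X=\bB$.
\item[(II)] The map $D\to T$ is arbitrary, $X=\bB^F$, and $p$ is not a torsion prime of $G^\vee$.
\end{itemize}

\begin{prop}\label{prop:cells}
In both situations, $C_w^D\prec X$ over $\bG$ for all $w\in W$.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$, for all $D$ at once. The stack $C_w$ classifies, up to conjugation, an element $g$, a flag $B_0$ with $(B_0,gB_0)$ in position $w$, and a trivialization of the canonical $T$-torsor on $\cB$ at $B_0$. If two flags are in position $s$, their $T$-torsors are equivariantly isomorphic up to the twist by $s$. So we may move the trivialization along a gallery.

We also note that $BwB$ is the product of $T$ and an affine space. Hence every map from $C_w$ to a split torus factors through $\tau_w$. The analogous statement holds for $C_w\times\GG_m$ and for $\bA^1$-bundles over $C_w$.

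\emph{Step 1: cyclic shifts.} Let $w'=sws\neq w$ have the same length as $w$. After exchanging $w$ and $w'$ if necessary, there are reduced factorizations $w=sx$ and $w'=xs$ \cite[1.6.4]{DL}. There is a unique gallery $B_0\xrightarrow{s}B_1\xrightarrow{x}gB_0$, and $(g,B_0)\mapsto(g,B_1)$ is an isomorphism $C_w\simeq C_{w'}$ over $\bG$. Under it, $\tau_w=\phi\tau_{w'}$ for some $\phi:T\to T$, which is smooth since $\tau_w$ is. Thus $C_w^D\simeq C_{w'}^{D'}$, where $D'$ is the pullback of $D$ by $\phi$.

\emph{Step 2: lowering the length.} Let $w=sxs$ with $\ell(w)=\ell(x)+2$. Consider the unique gallery
$$
B_0\xrightarrow{s}B_1\xrightarrow{x}B_2\xrightarrow{s}gB_0,
$$
and move the trivialization to $B_1$. The flags $B_2$, $gB_0$ and $gB_1$ lie on one line of type $s$.

The closed locus $B_2=gB_1$ is an $\bA^1$-bundle over $C_x$, the fiber being the choice of $B_0$. On it $\tau_w=\phi\tau_x$ for some $\phi:T\to T$, necessarily a translate of a homomorphism. The section $\dot wT$ of $\tau_w$ lies in this locus. So $\phi$ has a section, and is an isomorphism.

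On the open complement, $(g,B_1)$ is a point of $C_{xs}$. It determines $B_2$, and $gB_0$ is any point of the line other than $B_2$ and $gB_1$. These choices form a $\GG_m$-torsor associated with the trivialized $T$-torsor. So the open locus is $C_{xs}\times\GG_m$. There $\tau_w$ factors through a map $T\times\GG_m\to T$, which is smooth since $\tau_w$ is.

Let $D'$ and $D''$ be the pullbacks of $D$ to $T$ and to $T\times\GG_m$ along these two maps, with $D''$ mapping to $T$ by the first projection. They are smooth affine schemes, and in situation (I) they are smooth over $T$. Then $C_w^D$ is stratified by an $\bA^1$-bundle over $C_x^{D'}$ and by $C_{xs}^{D''}$. Lemma~\ref{lem:moves} gives $C_w^D\prec C_x^{D'}\sqcup C_{xs}^{D''}$, and induction applies.

\emph{Step 3: good elements.} By Steps 1 and 2 and Theorem~\ref{thm:GP}, it remains to treat a good element $w$. Let $P$ be the standard parabolic subgroup of type $J(w)$, with Levi quotient $L$. The stacks $C_w^D$ and $X$ are the base changes of their analogues for $L$ along the smooth map $P/P\to L/L$. By Lemma~\ref{lem:moves}(2), we may assume $L=G$.

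For $g\in BwB$, refine the sequence $B,gB,\dots,g^eB$ to a gallery, using a reduced word for $w$. A braid move replaces a minimal subgallery by another with the same ends, and is an equivariant isomorphism of schemes of galleries. At each geometric point it preserves the sum of the Borel subalgebras along the gallery, and also the sum of their nilradicals. Indeed, in a minimal gallery both sums are spanned by the contributions of the two ends.

Since $w$ is good, for suitable $e$ a fixed sequence of braid moves produces a gallery whose $d$-th flag is opposite to $B$. This defines an $N$-equivariant map from $BwB$ to the open cell of $\cB$, on which $N$ acts simply transitively. Let $\Sigma\subset BwB$ be the fiber over $B^-$. Then $C_w\simeq\Sigma$, and $V=C_w^D$ is an affine scheme whose map to $\bG$ lifts to $G$. For every geometric point $g$ of $\Sigma$,
\begin{equation}\label{eq:span}
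\sum_i\Ad(g^i)\fb=\fg,\qquad \sum_i\Ad(g^i)\fn\supset\fn+\fn^-.
\end{equation}

Let $v\in\fg^*$ be a covector at $g$ which is conormal to $G\times(BwB\times_TD)\to G$ at a point lying over $(1,g)$. Then $gv=v$. Moreover $v$ kills $\fn$, because left translation by $N$ preserves $BwB$ and $\tau_w$.

In situation (I), $v$ also kills $\fb$, so $v=0$ by \eqref{eq:span}. Thus $V\to\bG$ is smooth. The scheme $V\times_\bG\bB$ is then smooth over $\bB$, and it is projective and surjective over $V$. Lemma~\ref{lem:moves} gives $V\prec V\times_\bG\bB\prec\bB$.

In situation (II), \eqref{eq:span} gives $v\in\ft^*$. By Lemma~\ref{lem:stab}, $(g,v)\in\Lambda(\bB^F)$. Every point of $\Lambda(V)$ is conjugate to such a pair, so $\Lambda(V)\subset\Lambda(\bB^F)$. Proposition~\ref{prop:conormal} gives $V\prec\bB^F$.
\end{proof}

\subsection{The pair of pants}

Let $\Pi=(G\times B)/B$, mapping to $\bG^2$ by $(g,b)\mapsto(g,gb)$. It classifies local systems on a cylinder with one parabolic puncture. Let $\Pi^D=\Pi\times_TD$, formed using the image $\bar b\in T$ of $b$.

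\begin{prop}\label{prop:pants}
In both situations, $\Pi^D\prec X^2$ over $\bG^2$.
\end{prop}

\begin{proof}
Stratify by the Bruhat cell of $g$ and pass to a $T$-torsor. We obtain
$$
\Pi^D\prec\coprod_w\Pi_w\times_TD,\qquad \Pi_w=(BwB\times B)/N .
$$
The stack $\Pi_w$ classifies pairs $g,g'\in BwB$ with $gB=g'B$, modulo $N$. The group $N$ acts transitively on the Schubert cell of $w$, with stabilizer $N_w=N\cap{}^wN$. Hence $\Pi_w=C_w\times_{\pt/N_w}C_w$.

A central series of $N_w$ exhibits the diagonal of $\pt/N_w$ as a tower of $\GG_a$-torsors. So $\Pi_w\to C_w\times C_w$ is elementary. Moreover $\bar b=\tau_w(g)^{-1}\tau_w(g')$. Let $D_2$ be the pullback of $D$ along $T^2\to T$, $(t,t')\mapsto t^{-1}t'$. Then
$$
\Pi_w\times_TD\prec(C_w\times C_w)\times_{T^2}D_2 .
$$
The right hand side is dominated by $X^2$, by Proposition~\ref{prop:cells} for $G\times G$.
\end{proof}

\section{Filling a unipotent puncture}\label{s:disk}

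For a group $H$, write $\Omega H=\{1\}\times_H\{1\}$. Kernels from $\pt/G$ to itself over $\bG$ are sheaves on $\Omega G/G$. Let $\mathbf 1$ be the unit kernel. With $q:\Omega N/B\to\Omega G/G$ the natural map, put
$$
\cL=\cO_{\Omega N/B}\otimes\det\fn[-d],\qquad E=q_*\cL .
$$
Since $\Omega N/B=\pt/B\times_{N/B}\pt/B$, formula \eqref{eq:comp} shows that $E$ is a composition through $N/B$. Also $\Omega N/B$ is the fiber of $\Omega B/B\to\Omega T$ over the base point. So the algebra $\Ext^*_{\Omega T}(k,k)=\Sym(\ft[-2])$ acts on $E$.

\begin{prop}\label{prop:disk}
Let $k$ be a field whose characteristic is zero or is not a torsion prime of $G^\vee$. Then $\mathbf 1$ is a retract of $E$. In particular, $\pt/G\prec N/B$ over $\bG$.
\end{prop}

\begin{proof}
These constructions commute with base change, so we begin over $\ZZ$. The cohomology sheaf of $\cL$ in degree $j$ is $\bigwedge^j\fn$, for $0\le j\le d$. The character $\det\fn$ defines the canonical bundle of $\cB$. We have $R\Gamma(\cB,\cO)=\ZZ$ and $R\Gamma(\cB,\det\fn)=\ZZ[-d]$. So the lowest and highest cohomology sheaves of $\cL$ give maps
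$$
a:\mathbf 1\to E,\qquad b:E[2d]\to\mathbf 1 .
$$
For $f\in\Sym^dX_*(T)$, the composite $bfa$ is an endomorphism of $\mathbf 1$ of degree zero, that is, an integer. We claim that $bfa=\pm\partial f$. Given this, the proposition follows from Theorem~\ref{thm:torsion}(2).

We may compute the integer over $\QQ$, after forgetting $G$-equivariance. The exponential identifies $\Omega G,\Omega B,\Omega N,\Omega T$ with their Lie algebra analogues, compatibly with conjugation and with the maps between them. Its differential is the identity, so it preserves the normalizations of $a$, $b$ and $f$.

Apply Koszul duality $\Hom_{\Omega\fg}(\QQ,-)$, and regrade so as to obtain complexes on $\fg^*$. It takes $\mathbf 1$ to $\cO_{\fg^*}$, and $E$ to the pushforward of the Koszul complex $\bigwedge^\bullet\fn\otimes\cO$ on $\cB\times\fg^*$. This complex resolves the structure sheaf of
$$
\wt\fg^*=\{(B',v):v|_{\fn'}=0\}.
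$$
The map $a$ becomes pullback of functions. The element $f$ acts by multiplication, through the projection $\wt\fg^*\to\ft^*$. The map $b$ becomes projection to the top Koszul term, followed by the trace of Serre duality. In other words, $b$ is the Grothendieck residue.

For generic $v\in\ft^*$, the section $B'\mapsto v|_{\fn'}$ vanishes exactly at the flags ${}^wB$. Its derivative at $B$ is, up to sign, the pairing $v([\,\cdot\,,\cdot\,])$ between $\fg/\fb$ and $\fn$. In a Chevalley basis this has determinant $\pm\prod_{\alpha>0}\langle v,\alpha^\vee\rangle$. By equivariance, the determinant at ${}^wB$ is the same function of $w^{-1}v$. The sum of the local residues of $f$ is therefore $\pm\partial f$.
\end{proof}

\section{Gluing parabolic local systems}\label{s:main}

Let $X$ be $\bB$ or $\bB^F$. Given $S$, let $Z\to\bG^2$ be the stack of local systems on $S$ with an $X$-structure along each boundary circle except the two being glued. Then $Z_X$ and $Z_\Delta$ are the stacks attached to $S$ and $\wt S$ in the introduction. For the cylinder, $Z=\bG$. In all cases $\Phi_Z$ is fully faithful, by Theorem~\ref{thm:abstract} and Lemma~\ref{lem:kunneth}.

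\subsection{All coherent sheaves}

\begin{theorem}\label{thm:full}
Let $k$ be algebraically closed of characteristic $p>0$, and let $X=\bB^F$. The following are equivalent.
\begin{enumerate}
\item The prime $p$ is not a torsion prime of $G^\vee$.
\item For every stack $Z$ over $\bG^2$, the gluing functor is an equivalence
$$\Tr(\cH_G^F,\DCoh(Z_X))\simeq\DCoh(Z\times_{\bG^2}\bG).$$
\item The gluing functor is an equivalence for $Z=\bG$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:abstract}, both (2) and (3) say that $\bG\prec X^2$ over $\bG^2$.

Assume (1). By Proposition~\ref{prop:disk}, $\pt/G\prec N/B$ over $\bG$. Base change this along the smooth map $(G\times G)/G\to\bG$, $(g,h)\mapsto h$. Then compose with $(G\times G)/G\to\bG^2$, $(g,h)\mapsto(g,gh)$. The result is
$$
\bG\prec(G\times N)/B=\Pi^{\{1\}}\quad\text{over }\bG^2 .
$$
Proposition~\ref{prop:pants}, in situation (II) with $D=\{1\}$, gives $\Pi^{\{1\}}\prec X^2$.

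Conversely, assume $\bG\prec X^2$. Let $v\in\ft^*$ and $g\in G_v$. The base change of $\bG\to\bG^2$ to $G\times G$ is the map $(g,h)\mapsto(g,hgh^{-1})$. The covector $(v,-v)$ is conormal to it at $(g,1)$. Proposition~\ref{prop:conormal} gives $(g,v)\in\Lambda(\bB^F)$. By Lemma~\ref{lem:stab}, every $G_v$ is connected, and (1) follows.
\end{proof}

\subsection{Nilpotent sheaves over any ring}

Let $\wt S$ be a connected surface, and let $\wt S^\circ$ be the complement of an open disk around an interior point. Put $A=\Loc_G(\wt S,\partial\wt S)$, and let $A_B=A\times_{\pt/G}\pt/B$ record a flag at that point. Restricting the local system and forgetting the flag give maps
$$
\Loc_G(\wt S^\circ,\partial\wt S^\circ)\ \xleftarrow{\ i\ }\ A_B\ \xrightarrow{\ \varpi\ }\ A .
$$
Here $i$ is a base change of $\pt/B\to\bB$, and $\varpi$ is proper.

\begin{definition}\label{def:nilp}
The category $\DCoh_\cN(A)$ is the thick subcategory generated by $\varpi_*i^*\DCoh(\Loc_G(\wt S^\circ,\partial\wt S^\circ))$.
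\end{definition}

This does not depend on the disk. Any two disks are related by an isotopy, and an isotopy induces an automorphism of $A$ isomorphic to the identity.

\begin{theorem}\label{thm:nilp}
For any $k$ and $G$, and for connected $\wt S$, the gluing functor is an equivalence
$$
\Tr(\cH_G,\DCoh(\Loc_G(S,\partial S)))\simeq\DCoh_\cN(\Loc_G(\wt S,\partial\wt S)).
$$
If $\partial\wt S\ne\emptyset$, the right hand side is $\DCoh(\Loc_G(\wt S,\partial\wt S))$.
\end{theorem}

\begin{proof}
Place the disk in a collar of $\gamma$. The diagram above is then the base change along $Z\to\bG^2$ of
$$
\Pi\ \xleftarrow{\ i\ }\ (G\times\{1\})/B\ \xrightarrow{\ \varpi\ }\ \bG .
$$
By \eqref{eq:comp}, each $\varpi_*i^*\cF$ is a composition through $\Pi$. Proposition~\ref{prop:pants}, in situation (I) with $D=T$, gives $\Pi\prec\bB^2$. So the image of $\Phi_Z$ contains $\DCoh_\cN$, by Theorem~\ref{thm:abstract}(2).

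For the reverse inclusion, let $j:(B\times B)/B\to\Pi$ be the closed embedding, and let $r:(B\times B)/B\to\bB^2$ be the smooth map $(g,b)\mapsto(g,gb)$. The fiber product of $i$ and $j$ is $\bB$, and $r$ restricts there to the diagonal. Hence $\tr(m)=\varpi_*i^*(j_*r^*m)$ lies in $\DCoh_\cN$.

Finally, suppose $\partial\wt S\neq\emptyset$. Apply what we have proved to a curve parallel to a boundary circle. Then $Z=Z_1\times\bB$ and $A=Z_1\times_\bG\bB$. Every $\cF\in\DCoh(A)$ equals $\tr(\cF\boxtimes1_\bB)$, so it lies in $\DCoh_\cN(A)$.
\end{proof}

\begin{remark}
In the setting of either theorem, the stack attached to a connected orientable surface with nonempty boundary is K\"unneth. So for a separating curve in an orientable surface, the trace is the relative tensor product of the categories of the two pieces.

For the disk, the reduced stack is $\pt/B$, and the cylinder is Lemma~\ref{lem:kunneth}. The pair of pants gives $A=\Pi^D\times_{\bG^2}X^2$, where $D\to T$ is the identity or $F$. By Proposition~\ref{prop:pants}, sheaves on $A\times A'$ are generated by compositions $K\circ\cF$, with $K\in\DCoh(A)$ and $\cF$ coherent on $(X\times_\bG X)^2\times A'$. By Lemma~\ref{lem:kunneth} we may take $\cF=a\boxtimes\cF'$, and then $K\circ\cF=(K\circ a)\boxtimes\cF'$. The general case follows by gluing, since the proofs above are unchanged if $Z$ is multiplied by $A'$.
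\end{remark}

We now compare Definition~\ref{def:nilp} with singular support, computed on a smooth atlas. If the surface has boundary, all codirections are nilpotent, and both categories are all of $\DCoh$.

\begin{prop}\label{prop:compare}
Let $k$ be an algebraically closed field. Suppose that $k$ has characteristic zero, or $G=GL_n$, or $G$ is semisimple and the characteristic is very good. For closed $\wt S$, the category $\DCoh_\cN(\Loc_G(\wt S))$ consists of the coherent complexes with nilpotent singular support.
\end{prop}

\begin{proof}
Write $A=G^m/G\times_\bG\pt/G$. Its codirections are pairs $(\rho,v)$, where $\rho$ acts on $v\in\fg^*$ through the orientation character. The generators $\varpi_*i^*\cF$ have nilpotent singular support, by the standard bounds for pullback and proper pushforward (\cite[\S7]{AG}, \cite[\S9.4]{Zhu}).

Conversely, let $\cF$ have nilpotent singular support. So does $\cF'=\cF\circ E$, which is a finite extension of shifted tensor products of $\cF$ with representations. By Proposition~\ref{prop:disk}, it suffices to show $\cF'\in\DCoh_\cN$.

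On the affine atlas, the self-extensions of $\cF'$ form a finite equivariant module $M$ over $R=\cO(G^m)\otimes\Sym(\fg[-2])$, supported on $\supp\cF'$. Under our hypotheses $R$ has a good filtration \cite[II.4]{Ja}, so $H^*(G,R)=R^G$. By finite generation of cohomology \cite{TvdK}, $H^*(G,M)$ is a finite $R^G$-module.

Let $(\rho,v)\in\supp\cF'$ with $v\ne0$. Since $\rho$ preserves the line through $v$, it lies in the parabolic subgroup of an optimal cocharacter contracting $v$ to zero \cite{Ke}. So $(\rho,v)$ degenerates to some $(\rho_0,0)$, and every invariant of positive degree vanishes at $(\rho,v)$. These invariants therefore act nilpotently on $M$. Hence $H^*(G,M)$ and $\Ext^*_A(\cF',\cF')$ vanish in large degrees, and $\ft$ acts nilpotently on $\cF'$.

It follows that $\cF'$ lies in the thick subcategory generated by its Koszul complex on a basis of $\ft$. On $\Omega T$, the Koszul complex of $k$ is a shift of $\cO_{\Omega T}$. So the Koszul complex of $\cF'$ is $\cF\circ E'$, where $E'$ is the pushforward of a shifted line bundle on $\Omega B/B=\pt/B\times_\bB\pt/B$. This is a composition of coherent kernels through $\bB$. It lies in $\DCoh_\cN$ by Theorem~\ref{thm:nilp}, applied to the boundary of a disk.
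\end{proof}

\subsection{Characteristic zero}\label{s:zero}

\begin{proof}[Proof of Theorem~\ref{intro:zero}]
Over $\CC$, the gluing functor for any proper $\bG$-stack $X$ is described by \cite[Theorem 3.1]{BN}. It is an equivalence onto the sheaves with singular support in
$$
\{(\rho,v):(\rho(\gamma),v)\in\Lambda(X)\}.
$$
Identify $\fg^*$ with $\fg$ by an invariant form.

(1) Let $(\rho,v)$ be any codirection, with Jordan decomposition $v=v_s+v_n$. After conjugation, $L=Z_G(v_s)$ is a standard Levi subgroup, and $\rho$ takes values in $L$. Since $\gamma$ is a product of commutators, $g=\rho(\gamma)$ lies in $[L,L]$. It fixes $v_n$, so it lies in the Jacobson--Morozov parabolic subgroup of $v_n$ in $L$. Choose a Borel subgroup of this parabolic containing $g$. After conjugating in $L$, we have $g\in(T\cap[L,L])N$ and $v_n\in\fn$. Then $v$ is orthogonal to the Lie algebra of $(T\cap[L,L])N$. So $(g,v)\in\Lambda(X)$, and the support condition is vacuous.

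(2) By generic smoothness, $X\to\bG$ is smooth over a dense open substack. This contains some $t\in T$, and $\Lambda(X)$ has no nonzero covector at $t$. As $\gamma$ does not separate, there is a homomorphism $\pi_1(\wt S)\to\ZZ$ sending $\gamma$ to $1$. Composing with $1\mapsto t$ gives a semisimple local system $\rho$. Every pair $(\rho,v)$ with $v\in\ft$ lies in the singular support of the structure sheaf of the closed orbit of $\rho$. Since $\ft\neq0$, this sheaf is not in the image.
\end{proof}

\end{document}
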